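\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title[Vector fields with finitely-valued solutions]{Meromorphic vector fields with finitely-valued solutions on complex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a meromorphic vector field on a compact complex surface, K\"ahler or not. Suppose that one Zariski-dense solution has $k<\infty$ determinations over a domain of the time sphere in which it has a transcendental singularity. We prove that the vector field is the pull-back, by a map whose degree divides $k$, of one that is holomorphic or preserves a rational or elliptic fibration. This extends Guillot's theorem on single-valued solutions to the generality of Malmquist's original theorem, and makes it local in time.
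\end{abstract}

\maketitle

\section{Introduction}

Malmquist's theorem is most often quoted for single-valued solutions. His memoir~\cite{mal13}, however, is about solutions with finitely many branches:

\begin{theorem}[Malmquist, 1913]
Let $R$ be a rational function. If the equation $w'=R(w,t)$ has a transcendental solution with finitely many determinations, then a rational change of unknown $u=Q(w,t)$ reduces it to a Riccati equation.
\end{theorem}

The function $Q$ is in general not invertible with respect to $w$: the equation is a finite cover of a Riccati one. Malmquist later treated all first-order algebraic equations~\cite{mal41}. See~\cite{eremenko} for the subsequent history and~\cite{halburd} for recent work on equations with finitely branched solutions.

For autonomous systems in dimension two, Guillot~\cite{guillot} proved that a meromorphic vector field on a compact K\"ahler surface with one Zariski-dense single-valued maximal solution is, on a suitable bimeromorphic model, holomorphic or preserves a fibration with rational or elliptic base and fibers. This followed the work of Guillot and Rebelo~\cite{gr}, where all solutions are assumed to be single-valued, and that of Brunella~\cite{bru-complete} and Bustinduy and Giraldo~\cite{bg} on polynomial vector fields. Guillot's theorem was recently applied in~\cite{zmy} and is, as far as we know, the strongest result in this direction. It does not cover the finitely-valued solutions of Malmquist's theorem, and it requires control of the whole analytic continuation of the solution. It reaches non-K\"ahler surfaces only in a remark, for solutions that are not entire. We remove these three restrictions.

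\begin{mainthm}
Let $X$ be a meromorphic vector field on a compact complex surface $S$, and let $V\subset\PP^1$ be a domain. Let $\phi$ be a Zariski-dense solution of $X$ that has $k<\infty$ determinations over $V$ and is not algebroid over $V$. Then there are a compact complex surface $S'$, a meromorphic vector field $X'$ on $S'$ and a dominant meromorphic map $\varpi:S\dashrightarrow S'$ taking $X$ to $X'$, whose degree $d$ divides $k$, such that $\varpi\circ\phi$ has $k/d$ determinations over $V$ and either
\begin{itemize}
\item $X'$ is holomorphic, or
\item there is a fibration $\pi:S'\to B$ with rational or elliptic general fiber such that $X'$ projects to a nonzero meromorphic vector field $Y$ on $B$, and every component of the curve of poles of $X'$ lies in a fiber.
\end{itemize}
\end{mainthm}

Here \emph{Zariski-dense} means that the image of $\phi$ lies in no proper analytic subset. Only the continuation of $\phi$ along paths in $V$ is considered, and $V$ may be an arbitrarily small disk. A solution that is not algebroid is one with a transcendental singularity, which is not assumed to be isolated. Precise definitions are in section~\ref{sec:def}. The map $\varpi$ plays the role of Malmquist's $Q$. It cannot be dispensed with, and $d=k$ does occur (example~\ref{ex:cover}).

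When $V=\PP^1$, a Zariski-dense solution is never algebroid, and we get the global form of the theorem.

\begin{corollary}\label{cor:global}
If a meromorphic vector field on a compact complex surface has a Zariski-dense solution with $k<\infty$ determinations over $\C$, the conclusion of the Main Theorem holds. In the fibered case, $Y$ is the pull-back of a holomorphic vector field on a rational or elliptic curve by a map of degree at most $k/d$.
\end{corollary}

For $k=1$ this is Guillot's theorem, on all compact complex surfaces. The local form gives information on arbitrary vector fields.

\begin{corollary}\label{cor:sing}
Let $\phi$ be a solution of a meromorphic vector field on a compact complex surface, with finitely many determinations over a domain $V\subset\C$. Then $\phi$ is algebroid over the complement of a closed discrete subset of $V$. In particular, however multivalued it may be globally, a solution defined on a disk can be continued across some point of every arc of the boundary circle.
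\end{corollary}

The proof for projective surfaces occupies sections~\ref{sec:dich} to~\ref{sec:quot}. We first localize at a singularity, which is either at finite time or at infinity. As in~\cite{gr,guillot}, in the first case we study the part of the curve of poles where the solution accumulates (section~\ref{sec:limit}).

The main new difficulty is that $\phi$ may branch very often, so that McQuillan's theory of entire leaves does not apply. We show in section~\ref{sec:count} that frequent branching forces an algebraic relation between two determinations. The argument uses auxiliary sections, in the manner of Schneider and Lang and of the algebraicity criteria of~\cite{bost,bm}. Once these relations are divided out, the solution defines a nef class, as in~\cite{mcq-dio}, which is orthogonal to all the poles (section~\ref{sec:poles}). A short numerical argument then gives the two alternatives (section~\ref{sec:fib}), and Galois theory gives $\varpi$ (section~\ref{sec:quot}). Nonalgebraic surfaces are treated in section~\ref{sec:nonalg}. The theorem of~\cite{guillot} is not used.

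For foliations on surfaces we follow~\cite{bru-book}, and for compact complex surfaces~\cite{bhpv}.

\section{Preliminaries}

\subsection{Finitely-valued solutions}\label{sec:def}
Let $X$ be a nonzero meromorphic vector field on a compact connected complex manifold $S$, let $V\subset\PP^1$ be a domain and let $\phi$ be a germ of solution at a point of $V\cap\C$. By \emph{continuation} we mean analytic continuation as a map into $S$, with algebraic singularities allowed. Continuing $\phi$ along all paths in $V$ gives a connected Riemann surface $W$ with holomorphic maps $t:W\to V$ and $\phi:W\to S$. A point of $W$ is a germ that is holomorphic in a root, of least possible order, of a local coordinate of $V$.

The \emph{number of determinations} of $\phi$ over $V$ is the supremum of the cardinalities of the fibers of $t$. Since $t$ is open, this number is the same over $V$ and over $V\setminus\{\infty\}$. The solution is \emph{algebroid} over $V$ if $t$ is proper. A univalent maximal solution in the sense of~\cite{guillot} has one determination over $\C$.

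A vector field with a Zariski-dense solution has no nonconstant meromorphic first integral. We use this throughout.

The following facts on curves are classical; the second goes back to Briot and Bouquet.

\begin{lemma}\label{lem:curve}
Let $f$ be a nonconstant solution of a meromorphic vector field $Y$ on a compact curve $B$.
\begin{enumerate}
\item[(a)] It can be continued along every path in $\C$. It is algebroid over every domain of $\C$ over which it has finitely many determinations.
\item[(b)] If it has $k<\infty$ determinations over $\C$, there is a map of degree at most $k$ from $B$ to a rational or elliptic curve that takes $Y$ to a holomorphic vector field.
\item[(c)] If a branch of $f$ is algebroid over $\{|t|>r_0\}$ but cannot be continued to $\infty$, then $f$ has finitely many determinations over $\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B^\circ$ be the complement of the zeros of $Y$, $\omega$ the form with $\omega(Y)=1$, and $\Pi\subset\C$ its group of periods on $B^\circ$. The Riemann surface of $f$ over $\C$ is the covering of $B^\circ$ with group $\Pi$, and $t=\int\omega$. The flat metric $|\omega|$ on $B^\circ$ is complete and has finitely many cone points. Hence $t$ is proper on each component of the preimage of any small enough disk. This gives (a).

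In (b), the $\Pi$-translates of a small disk in the covering are disjoint, so finiteness of $k$ forces $\Pi$ to be discrete. The map $t:B^\circ\to\C/\Pi$ has fibers with at most $k$ points. By Picard's theorem it extends to the compactifications, and it takes $Y$ to $\partial/\partial t$.

In (c), by Picard's theorem for algebroid functions, the branch takes some value $p$, neither a zero nor a pole of $Y$, at times $t_n\to\infty$. Let $g$ be the solution with $g(0)=p$. Any finite set of determinations of $g$ is reached along paths in a bounded set. Translating these paths by $t_n$, with $n$ large, gives as many determinations of the branch over $\{|t|>r_0\}$.
\end{proof}

\subsection{Foliations and vector fields on surfaces}
Let $X$ be a meromorphic vector field on a projective surface $S$ and $\F$ its foliation. Let $Z$ and $P$ be its divisors of zeros and poles, so that $K_\F=\mathcal{O}(P-Z)$. For an irreducible curve $C$ that is not invariant by $\F$, put
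\[e(C)=1-\ord_C X.\]
Along a leaf crossing $C$ at a general point $x=0$, the form $dt$ is $x^{e(C)-1}dx$ up to a unit. The number $e(C)$ depends only on the valuation defined by $C$. If a generically finite map compatible with the vector fields sends $\widetilde C$ onto $C$ with ramification index $\rho$, then $\widetilde C$ is not invariant either, and
\begin{equation}\label{eq:e}
e(\widetilde C)=\rho\, e(C).
\end{equation}

We call the model $(S,X)$ \emph{adapted} if:
\begin{enumerate}
\item[(i)] $\F$ is reduced in Seidenberg's sense;
\item[(ii)] $Z+P$ has simple normal crossings, and its noninvariant components are pairwise disjoint, avoid the singular points of $\F$ and are everywhere transverse to $\F$;
\item[(iii)] a component of $Z$ that meets $P$ is noninvariant and has multiplicity one.
\end{enumerate}
Adapted models exist. Conditions (i) and (ii) are obtained by the usual blowups, and all further exceptional curves are invariant. For (iii), suppose that two components along which $X$ has orders $a$ and $b$ of opposite signs meet. If the first is noninvariant, blowing up gives an exceptional curve of order $a+b-1$. Repeating this separates the first curve from the components of opposite sign, unless $a=1$. If both are invariant, the exceptional curve has order $a+b$, and Euclid's algorithm separates zeros from poles.

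In an adapted model, let $p\in P$. If $\F$ is regular at $p$, there are coordinates in which $X=u\,x^{-a}y^{-b}\partial/\partial x$, where $u$ is a unit, $a\geq-1$ and $b\geq0$. If $a\geq0$ we can change $x$ so that the time along each plaque $\{y=\text{const}\}$ not contained in $P$ is
\begin{equation}\label{eq:plaque}
t=c+y^bx^{e},\qquad e=a+1.
\end{equation}
If $\F$ is singular at $p$, then $X=h^{-1}v$, where $h$ is a local equation of $P$ and $v$ is a holomorphic vector field with an isolated zero. The branches of $P$ at $p$ are then separatrices.

The next lemma holds on any compact surface.

\begin{lemma}\label{lem:contract}
Suppose that a connected component of the curve of poles of $X$ has negative definite intersection matrix. If we contract it and take the minimal resolution of the resulting point, $X$ becomes holomorphic above that point.
\end{lemma}

\begin{proof}
The contraction exists by Grauert's criterion. By normality $X$ extends to a derivation at the resulting point. Derivations lift to the minimal resolution~\cite{bw}.
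\end{proof}

\subsection{The canonical bundle of a foliation}
From the birational theory of foliations we need only the following; see~\cite[chs.~7 and~9]{bru-book} and~\cite{mcq-can}.

\begin{theorem}[Miyaoka, McQuillan]\label{thm:mm}
Let $\F$ be a reduced foliation without rational first integral on a projective surface. Then $K_\F$ is pseudoeffective, and so has a Zariski decomposition $M+N$, with $M$ nef and $N$ effective with negative definite support. If $K_\F$ has Kodaira dimension zero, then $M$ is numerically trivial.
\end{theorem}

\section{A dichotomy}\label{sec:dich}

From here to the end of section~\ref{sec:quot}, we assume the hypotheses of the Main Theorem, with $S$ projective. Disks in $\PP^1$ are round.

\begin{proposition}\label{prop:dich}
There are a disk $\Delta\subset V$ and a component $R$ of $t^{-1}(\Delta)$ such that $U=t(R)$ is different from $\Delta$, the map $t:R\to U$ is proper, and either
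\begin{itemize}
\item $\Delta$ is a bounded disk in $\C$ (the \emph{finite case}), or
\item $U=\{|t|>r_0\}$ and $\Delta=U\cup\{\infty\}$ (the \emph{infinite case}).
\end{itemize}
\end{proposition}

\begin{proof}
If all the components of the preimage of a disk are proper over it, there are at most $k$ of them, and $t$ is proper over that disk. So there is a disk $\Delta$ with a component $R$ of $t^{-1}(\Delta)$ that is not proper over it. Choose such a pair with the least possible number of determinations.

Let $s\in t(R)$. Over a small disk around $s$, one component of the preimage in $R$ is proper. The other components have fewer determinations than $R$, and so are proper too. Thus $R$ is proper over $U=t(R)$, and $U\neq\Delta$.

If $\partial U\cap\Delta$ contains a point of $\C$, replace $\Delta$ by a small disk around it. Otherwise $U=\Delta\setminus\{\infty\}$, and we replace $\Delta$ by a small disk around $\infty$. In both cases, replace $R$ by a component of the new preimage.
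\end{proof}

Let $\M(U)$ be the field of meromorphic functions on $U$ and $\mathcal{A}$ an algebraic closure of it containing $\M(R)$. Finite extensions of $\M(U)$ correspond to finite branched coverings of $U$. The group $\G=\operatorname{Gal}(\mathcal{A}/\M(U))$ commutes with the derivation $d/dt$. Through $\phi$, the field of rational functions on $S$ becomes a subfield $K\subset\M(R)$, on which $d/dt$ acts as $X$. Let $\Kb$ be the algebraic closure of $K$ in $\mathcal{A}$.

A \emph{surface field} is a subfield $F\subset\Kb$ that is stable under $d/dt$ and is finitely generated of transcendence degree two over $\C$. It gives a projective surface with a vector field. It also gives a Zariski-dense solution $\phi_F$, defined on the covering $R_F\to U$ whose function field is the compositum $\M(U)F$. In particular $R_K=R$.

Since $K$ is algebraic over $F$, a continuation of $\phi_F$ along a path in $\Delta$ to a point of $\Delta\setminus U$ would give one of $\phi$. Hence:
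\begin{enumerate}
\item[(L)] \emph{$R_F$ is the whole Riemann surface of $\phi_F$ over $\Delta$. A path in a leaf that starts at $\phi_F(q)$, and along which the time stays in $\Delta$, lifts to $R_F$. In particular, the time stays in $U$.}
\end{enumerate}

In sections~\ref{sec:limit} to~\ref{sec:poles} we fix a surface field $F$. We write $(S,X)$ for an adapted model of it, $\phi:R\to S$ for its solution and $k$ for the degree of $R\to U$. We fix a very ample line bundle $H$ on $S$ with a metric of positive curvature.

\section{Local models at the limit set}\label{sec:limit}

This section concerns the finite case. Choose a disk $\Delta'\Subset\Delta$ containing a point of $\partial U$ and a component $U'$ of $U\cap\Delta'$. Put $E=\overline{\Delta'}\cap\partial U$. Let $\Lambda\subset S$ be the compact set of all limits of sequences $\phi(q_n)$ for which $t(q_n)$ tends to a point of $E$.

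\begin{lemma}\label{lem:limit}
The set $\Lambda$ is contained in $P$. It is the union of a finite set and of a curve $\Lambda_1$ formed by invariant components of $P$. There is a disk $\Delta''\Subset\Delta'$ such that $\phi$ has infinite area over $U'\cap\Delta''$.
\end{lemma}

\begin{proof}
Let $\phi(q_n)\to p$ and $t(q_n)\to s\in E$. Suppose that $p$ is on no invariant component of $P$. Then either $X$ is holomorphic at $p$, or~\eqref{eq:plaque} holds with $b=0$. In both cases the solution at $q_n$ can be continued over a disk of fixed radius around $t(q_n)$, contradicting (L).

So $p$ lies on an invariant component $C$ of $P$. Suppose that $\F$ is regular at $p$ and that $p$ is on no other component of $Z+P$; this excludes finitely many points. Then~\eqref{eq:plaque} holds with $e=1$ and $b>0$. The points $\phi(q_n)$ lie on plaques $\{y=y_n\}$ with $0\neq y_n\to0$. Along these the time varies by $O(|y_n|^b)$, so they lift to $R$. Thus the plaque $\{y=0\}$ lies in $\Lambda$. It follows that $\Lambda\cap C$ is either finite or equal to $C$.

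These plaques also give $\phi$ infinite area over every neighborhood of $s$. They lie over $U'$ if $t(q_n)\in U'$ and $s\in\Delta'$. For the last assertion it is therefore enough to show that the set $\Lambda_0$ of limits obtained with $t(q_n)\in U'$ and $s\in\Delta'$ is infinite.

Suppose that it is finite. Take an affine open set containing $\Lambda_0$ and a nonzero regular function $g$ on it that vanishes on $\Lambda_0$. Let $s\in\partial U'\cap\Delta'$. On the part of $U'$ near $s$, the function $\tau\mapsto\prod_{t(q)=\tau}g(\phi(q))$ is holomorphic, is not identically zero, and tends to zero at $\partial U'$. By Rad\'o's theorem its extension by zero is holomorphic, so $s$ is an isolated point of the complement of $U'$. The symmetric functions of the branches of the affine coordinates of $\phi$ are bounded near $s$, and so extend to $s$. This contradicts (L).
\end{proof}

The next result is the finitely-valued counterpart of the local models of~\cite{gr,guillot}. The use of the index theorem in (c) follows Camacho~\cite{camacho}.

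\begin{proposition}\label{prop:models}
\leavevmode
\begin{enumerate}
\item[(a)] A singular point of $\F$ on $\Lambda_1$ is either nondegenerate, with eigenvalues of negative rational ratio, or a saddle-node at which the only branch of $P$ is the strong separatrix.
\item[(b)] An invariant component of $P$ that meets $\Lambda_1$ is contained in it.
\item[(c)] The intersection form on the components of $\Lambda_1$ is negative semidefinite.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $p$ be such a point and write $X=h^{-1}v$. Choose coordinates in which $h$ is a unit times $x^ay^b$, with $a,b\geq0$ and $a+b>0$, and let $\lambda_1,\lambda_2$ be the corresponding eigenvalues of $v$. If $p$ is nondegenerate, both axes are invariant. If it is a saddle-node, we take $\lambda_2=0$ and $v(y)=y^{l+1}$ with $l\geq1$, by Dulac's normal form. The function $v(h)/h$ is holomorphic, and its value at $p$ is $\kappa=a\lambda_1+b\lambda_2$.

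If $\kappa=0$, the conclusion follows from this formula. Suppose that $\kappa\neq0$. As $p$ lies on a curve contained in $\Lambda$, there are points $p_n=\phi(q_n)\to p$, outside the separatrices, with $t(q_n)\to E$. Put $\gamma_n(z)=\exp(zv)(p_n)$. These maps tend to $p$ locally uniformly on $\C$. The time along $\gamma_n$ is $\tau_n(z)=t(q_n)+\int_0^zh(\gamma_n)$, and
\[\frac{\tau_n(z)-t(q_n)}{h(p_n)}\longrightarrow\frac{e^{\kappa z}-1}{\kappa}\]
locally uniformly. Since $h(p_n)\to0$, the restriction of $\gamma_n$ to any fixed disk lifts to $R$ for large $n$.

By Hurwitz's theorem, $\tau_n$ takes the value $t(q_n)$ near each of the $k+1$ points $2\pi ij/\kappa$, $0\leq j\leq k$. Two of the resulting points of $R$ must coincide. After passing to a subsequence we get $\gamma_n(z_n)=\gamma_n(z_n')$, where $z_n,z_n'$ are bounded and $z_n'-z_n\to2\pi ij/\kappa$ for some $j\geq1$.

For a saddle-node this is impossible, because $y(\gamma_n(z))^{-l}=y(p_n)^{-l}-lz$. In the nondegenerate case, integrating $dx/x$ and $dy/y$ along the closed curve shows that $j\lambda_1/\kappa$ and $j\lambda_2/\kappa$ are integers. So $\lambda_1/\lambda_2$ is rational, and it is negative because $\F$ is reduced.

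(b) Let an invariant component $C'$ of $P$ meet a different component $C\subset\Lambda_1$ at $p$. By (a), $p$ is nondegenerate, and we may assume that $C=\{y=0\}$, $C'=\{x=0\}$ and $\lambda_1<0<\lambda_2$. Take $\phi(q_n)\to(x_0,0)$, with $x_0\neq0$ small and $t(q_n)\to E$. Follow the real flow of $v$ from $\phi(q_n)$ until $|y|$ reaches a small value $\epsilon$. This happens at a parameter $z_n\to\infty$. On the way, $|x|=O(e^{-cz})$ and $|y|=O(e^{-c(z_n-z)})$ for some $c>0$. Since $xy$ divides $h$, the time elapsed is $O(z_ne^{-cz_n})$, which tends to zero. So $\Lambda$ contains a point of $C'$ with $|y|=\epsilon$ for every small $\epsilon$, and $C'\subset\Lambda_1$.

(c) Let $A=\sum a_iC_i$ be a real divisor supported on $\Lambda_1$. By the Camacho--Sad formula~\cite{cs}, $A^2$ is a sum of contributions from the singular points of $\F$. Strong separatrices of saddle-nodes have index zero. At a nondegenerate point the two indices are $-\rho$ and $-1/\rho$ with $\rho>0$. If $a,a'$ are the coefficients of the two separatrices in $A$, the contribution is $-\rho a^2+2aa'-a'^2/\rho\leq0$.
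\end{proof}

\section{Counting the branch points}\label{sec:count}

\subsection{Weights}\label{sec:weights}
We define functions $G_r\geq0$ and probability measures $\mu_r$, all compactly supported in $U$.

In the infinite case, fix $r_1>r_0$. For real $r>r_1$, let $G_r(t)=\log(r/|t|)$ if $r_1\leq|t|\leq r$, and $G_r(t)=0$ otherwise. Let $\mu_r$ be the uniform measure on $\{|t|=r\}$.

In the finite case, $r$ runs over the positive integers. Let $\nu$ be the normalized area measure of a closed disk in $U'$. Let $U_r$ be an increasing exhaustion of $U'$ by smooth, relatively compact domains containing that disk. Let $\mu_r^0$ be the harmonic measure of $U_r$, averaged with respect to $\nu$. Put $\delta(\tau)=\operatorname{dist}(\tau,\C\setminus U)$, and let $B_\tau$ be the disk with center $\tau$ and radius $\delta(\tau)/2$. We obtain $\mu_r$ from $\mu_r^0$ by spreading the mass at each $\tau$ uniformly over $B_\tau$. Define
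\[G_r(t)=\int\log|t-\tau|\,d(\mu_r-\nu)(\tau),\]
and define $G_r^0$ in the same way from $\mu^0_r$. Then $G_r^0$ is the Green potential of $\nu$ in $U_r$, and the mean value inequality gives $0\leq G_r^0\leq G_r$. The $G_r$ are uniformly bounded and vanish outside $\bigcup_{\tau\in U'}B_\tau$. The closure of this union meets $\partial U$ only in $E$.

Let $\widetilde R\to U$ be a finite branched covering and $\psi$ a holomorphic map from $\widetilde R$ to a projective manifold. Let $L$ be a hermitian line bundle on the latter and $s$ a section with $\|s\|\leq1$ and $s\circ\psi\not\equiv0$. Put
\begin{gather*}
T_r(\psi,L)=\int_{\widetilde R}(G_r\circ t)\,\psi^*c_1(L),\qquad
N_r(\psi,s)=\sum_qG_r(t(q))\ord_q(s\circ\psi),\\
m_r(\psi,s)=\int\sum_{t(q)=\tau}\log\frac1{\|s(\psi(q))\|}\,d\mu_r(\tau).
\end{gather*}
We write $T_r=T_r(\phi,H)$. For an effective divisor $D$ on $S$ with defining section $s_D$, we write $N_r(D)$ and $m_r(D)$ for $N_r(\phi,s_D)$ and $m_r(\phi,s_D)$.

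\begin{lemma}\label{lem:fmt}
As $r\to\infty$, we have $T_r\to\infty$ and
\begin{equation}\label{eq:fmt}
T_r(\psi,L)=N_r(\psi,s)+m_r(\psi,s)+o(T_r).
\end{equation}
Changing the metric of $L$ changes $T_r(\psi,L)$ by $o(T_r)$. In the infinite case, $\log r=o(T_r)$.
\end{lemma}

\begin{proof}
Jensen's formula gives the two estimates with errors $O(\log r)$ in the infinite case and $O(1)$ in the finite case. It remains to see that these errors are $o(T_r)$.

In the infinite case, $T_r/\log r$ tends to the area of $\phi$ over $\{|t|>r_1\}$. If this were finite, the symmetric functions of the branches of any rational function of $\phi$ would have characteristic $O(\log r)$. They would be meromorphic at $\infty$, contradicting (L).

In the finite case, the characteristic formed with $G_r^0$ increases with $r$ and is at most $T_r$. Suppose that it is bounded. By Jensen's formula, the $\mu_r^0$-integrals of $\sum_{t(q)=\tau}\log(1/\|s_P(\phi(q))\|)$ are then bounded. This function tends to infinity at $E$, since $\Lambda\subset P$. So every weak limit of the $\mu_r^0$ is supported on $\partial\Delta'$. It agrees with $\nu$ on harmonic polynomials, and is therefore the harmonic measure of $\Delta'$ averaged with respect to $\nu$. Hence $G_r^0$ increases on $U'$ to the Green potential of $\nu$ in $\Delta'$. This potential is bounded below by a positive constant on $\Delta''$, so $\phi$ has finite area over $U'\cap\Delta''$. This contradicts lemma~\ref{lem:limit}.
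\end{proof}

\subsection{Algebraic relations between determinations}
The solution branches each time it crosses a noninvariant component of $P$. The following proposition says that if this happens often, then two of its determinations are algebraically related.

\begin{proposition}\label{prop:aux}
Suppose that every element of $\G$ that maps $F$ into $\Kb$ is the identity on $F$. Then $N_r(C)=o(T_r)$ for every noninvariant component $C$ of $P$.
\end{proposition}

\begin{proof}
Let $e=e(C)\geq2$ and $\zeta=\exp(2\pi i/e)$. Coordinates as in~\eqref{eq:plaque} exist at every point of $C$. The map $(x,y)\mapsto(\zeta x,y)$ fixes $C$, preserves each plaque and the time along it, and has derivative $\zeta$ along the plaques at $C$. These properties characterize it. The local maps therefore glue to an automorphism $\sigma$ of the germ of $S$ along the compact curve $C$. Let $\Gamma\subset S\times S$ be its graph, which we identify with this germ.

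Let $R_1,\dots,R_l$ be the nondiagonal components of the normalization of $R\times_UR$. Let $\psi_i:R_i\to S\times S$ be given by the two copies of $\phi$, and let $Y_i$ be the Zariski closure of its image. The two projections $R_i\to R$ give two embeddings of $\M(R)$ that differ by an element of $\G$. This element is not the identity on $F$, because $F$ generates $\M(R)$ over $\M(U)$. By hypothesis it does not map $F$ into $\Kb$. Thus $\dim Y_i\geq3$.

If $\phi(q)\in C$, then $\phi$ maps a neighborhood of $q$ biholomorphically into a plaque, so $\ord_q(s_C\circ\phi)=1$. Moreover, $\sigma$ induces a nontrivial automorphism of $(R,q)$ that preserves $t$. Its graph is a branch of $R\times_UR$, and defines a point $\tilde q$ of some $R_i$ near which $\psi_i$ takes values in $\Gamma$. Write $N_r(C)=\sum_iN_r^i$ according to the index $i$.

Fix $i$, and let $L=H\boxtimes H$. Its restriction to $C\subset\Gamma$ has degree $2H\cdot C$. For a section of $L^n$, vanishing on $\Gamma$ to order $m$ along $C$ imposes at most
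\[\sum_{j<m}h^0\bigl(C,L^n\otimes\mathcal{O}_C(-jC)\bigr)\leq m\bigl(2nH\cdot C+m|C^2|+1\bigr)\]
linear conditions. The sections of $L^n$ on $S\times S$ restrict to $Y_i$ in a space of dimension at least a constant times $n^3$. So there is $c>0$ such that, for all large $n$, some section $s$ of $L^n$ is not identically zero on $Y_i$ and vanishes on $\Gamma$ to order at least $cn^{3/2}$ along $C$.

Then $s\circ\psi_i\not\equiv0$, and it vanishes to order at least $cn^{3/2}$ at each $\tilde q\in R_i$. Both projections $R_i\to R$ have degree at most $k$, so~\eqref{eq:fmt} gives
\[cn^{3/2}N_r^i\leq N_r(\psi_i,s)\leq2kn\,T_r+o(T_r).\]
Let $r\to\infty$ and then $n\to\infty$.
\end{proof}

\section{The divisor of poles}\label{sec:poles}

\begin{proposition}\label{prop:key}
Suppose that $N_r(C)=o(T_r)$ for every noninvariant component $C$ of $P$. Then there is a nonzero nef real class $\alpha$ on $S$ such that $\alpha\cdot P=0$.
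\end{proposition}

We have $T_r(\phi,L)=O(T_r)$ for each line bundle $L$, and numerically trivial bundles have flat metrics. So every sequence of values of $r$ tending to infinity has a subsequence along which
\[\alpha\cdot L=\lim T_r(\phi,L)/T_r\]
exists for all $L$ and defines a real numerical class $\alpha$. It satisfies $\alpha\cdot H=1$. By~\eqref{eq:fmt} and the Zariski density of $\phi$, it is nef. We show that $\alpha\cdot P=0$, for a suitable sequence in the infinite case.

\subsection{A singularity at finite time}
A line bundle $L$ with positive degree on each component of $\Lambda_1$ has a metric whose curvature is positive in a neighborhood of $\Lambda$. Over the supports of the $G_r$, the points that $\phi$ maps outside this neighborhood stay in a compact subset of $R$. They contribute $O(1)$ to $T_r(\phi,L)$. Hence $\alpha\cdot L\geq0$. By duality, $\alpha$ is a nonnegative combination of the components of $\Lambda_1$.

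Since $\alpha$ is nef, proposition~\ref{prop:models}(c) gives $\alpha^2=0$, and then $\alpha\cdot C=0$ for every component $C$ of $\Lambda_1$. The other invariant components of $P$ are disjoint from $\Lambda_1$, by proposition~\ref{prop:models}(b), and so are also orthogonal to $\alpha$.

Let $C$ be a noninvariant component of $P$. By~\eqref{eq:fmt} and the hypothesis, it is enough to show that $m_r(C)=O(1)$. For this we bound, uniformly in $\tau\in U'$, the mean over $B_\tau$ of the function
\[w\mapsto\sum_{t(q)=w}\log\bigl(1/\|s_C(\phi(q))\|\bigr).\]
This function is locally integrable on $U$. So we may assume that $\delta=\delta(\tau)$ is small enough for the disk of radius $10\delta$ around $\tau$ to lie in $\Delta$.

Cover $C$ by finitely many boxes $\{|x|<\epsilon,|y|<\epsilon\}$ for which~\eqref{eq:plaque} is valid up to $|x|=2\epsilon$. Up to a bounded error, we need only consider $\log(\epsilon/|x|)$ in each box. Suppose that $\phi(q)$ is in the box and that $t(q)\in B_\tau$. Put $\rho=|y(\phi(q))|^b\epsilon^e$. Since $e\geq2$, the time maps the part $|x|<2\epsilon$ of the plaque of $\phi(q)$ properly onto a disk that contains the disk of radius $3\rho$ around $t(q)$. By (L),
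\[3\rho\leq\delta(t(q))\leq3\delta/2.\]
Thus the part $|x|<\epsilon$ of the plaque lifts to $R$. The lift lies over a disk of radius $\rho$ contained in the disk of radius $3\delta/2$ around $\tau$. Distinct lifts are disjoint, so their radii satisfy $\sum\rho^2\leq k(3\delta/2)^2$. On each lift, the integral of $\log(\epsilon/|x|)$ against the area form of the $t$-plane is $\pi\rho^2/2$. The total is $O(\delta^2)$, as required.

\subsection{A singularity at infinity}
By~\eqref{eq:fmt}, it is enough to prove that $N_r(P)=o(T_r)$ and that $\liminf m_r(P)/T_r=0$. The second estimate is a form of McQuillan's refined tautological inequality~\cite{mcq-dio}.

Put $\ell=h^0(S,H^n)-1$, so that $n/\ell\to0$ as $n\to\infty$. Given a smooth formal curve at a point of $S$, some nonzero section of $H^n$ vanishes along it to order at least $\ell$.

If $\phi(q)$ lies on an invariant component of $P$, then it is a singular point of $\F$. Near $q$, the map $\phi$ takes values in a separatrix that is not contained in $P$. There are finitely many such separatrices, and they are smooth. Take a section $s$ as above for one of them. At the corresponding points $q$ we have $\ord_q(s\circ\phi)\geq c\,\ell\ord_q(s_P\circ\phi)$, with $c>0$ independent of $n$ and $q$. By~\eqref{eq:fmt}, these points contribute $O(n/\ell)T_r+o(T_r)$ to $N_r(P)$. Since $n$ is arbitrary, the hypothesis gives $N_r(P)=o(T_r)$.

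For a nonzero rational function $f$ on $S$, the lemma on the logarithmic derivative gives
\begin{equation}\label{eq:ldl}
\int\sum_{t(q)=\tau}\log^+\left|\frac{Xf}{f}(\phi(q))\right|d\mu_r(\tau)=O(\log T_r+\log r)=o(T_r)
\end{equation}
for $r$ outside a set of finite measure. See~\cite{valiron} for algebroid functions in the plane. The usual proof applies to $R$ as well. It integrates the first main theorem against the finite measure $dA(w)/(|w|^2(1+\log^2|w|))$, and then uses Borel's growth lemma and the concavity of the logarithm.

We now look, near each $p\in P$, for a rational function $f$ such that
\begin{equation}\label{eq:local}
\log(1/\|s_P\|)\leq\log^+|Xf/f|+O(1).
\end{equation}
Suppose that $\F$ is regular at $p$. Let $f$ be a local equation of an algebraic curve transverse to $\F$, taken to be the noninvariant component of $Z+P$ through $p$ if there is one. Then $Xf/f$ is a unit times $x^{-a-1}y^{-b}$, and~\eqref{eq:local} holds because $a\geq-1$.

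Suppose that $p$ is singular and that some branch of $P$ at $p$ is not the strong separatrix of a saddle-node. Let $f$ be an equation of that branch. Then $v(f)/f$ is a unit, and~\eqref{eq:local} holds again.

There remain the saddle-nodes at which $h$ is a unit times $y^b$, where $\{y=0\}$ is the strong separatrix. Choose rational local coordinates $(x,y)$, and let $x=g(y)$ be the formal weak separatrix. Let $g_\ell$ be the Taylor polynomial of $g$ of degree $\ell$, and put $f=x-g_\ell(y)$. Then
\[v(f)=wf+O(y^{\ell+1}),\qquad w(p)\neq0,\]
with $w$ holomorphic. So~\eqref{eq:local} holds near $p$ in the region $|f|\geq|y|^\ell$. Let $s$ be a nonzero section of $H^n$ vanishing to order $\ell$ along the weak separatrix. It belongs to the ideal $(f,y^\ell)$. In the region $|f|<|y|^\ell$ we thus have $\|s\|=O(|y|^\ell)$, and
\[\log(1/\|s_P\|)\leq(b/\ell)\log(1/\|s\|)+O(1).\]

Cover $P$ by finitely many of these neighborhoods, using one for each saddle-node. By~\eqref{eq:fmt} and~\eqref{eq:ldl},
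\[m_r(P)\leq O(n/\ell)\,T_r+o(T_r)\]
outside a set of finite measure, with a first constant that is independent of $n$. This completes the proof of proposition~\ref{prop:key}.

\section{Constructing the fibration}\label{sec:fib}

The results of this section are purely algebraic.

\begin{proposition}\label{prop:fib}
Let $(S,X)$ be an adapted model without rational first integral. Suppose that $\alpha\cdot P=0$ for some nonzero nef class $\alpha$. Then either
\begin{enumerate}
\item[(I)] there is a fibration $\pi:S\to B$ such that $X$ projects to a nonzero vector field on $B$ and every component of $Z+P$ lies in a fiber; or
\item[(II)] $X$ is holomorphic on some birational model, and $e(C)=1$ for every noninvariant curve $C$ on every model.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $K_\F=M+N$ as in theorem~\ref{thm:mm}. We have $0\leq\alpha\cdot K_\F=-\alpha\cdot Z\leq0$. Hence $\alpha$ is orthogonal to $M$ and to every component of $Z$, $P$ and $N$. By the Hodge index theorem, $M\equiv c\alpha$ for some $c\geq0$.

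Suppose first that some nonconstant rational function has a divisor of poles $D$ with $\alpha\cdot D=0$. As $D$ is nef, the Hodge index theorem gives $D^2=0$ and shows that $\alpha$ is proportional to $D$. The function is thus a morphism. Its Stein factorization is a fibration $\pi:S\to B$ whose fibers contain all curves orthogonal to $\alpha$. For $u\in\C(B)$, the function $Xu$ has no poles on the general fiber, so it belongs to $\C(B)$. The resulting vector field on $B$ is nonzero, since there is no first integral. This is (I).

Suppose from now on that there is no such function. We claim that some positive multiple of $K_\F$ is effective. Assume the contrary. Then every holomorphic one-form vanishes along $\F$, so the Albanese map is constant on the leaves. Since there is no first integral, $S$ has irregularity zero, and numerical and $\mathbf{Q}$-linear equivalence coincide.

Write $P-Z-N=D_+-D_-$, where $D_\pm$ are effective $\mathbf{Q}$-divisors without common components. This divisor represents $M$. If $D_-=0$, then $K_\F$ is represented by $D_++N$, contrary to our assumption. Otherwise
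\[0=M\cdot D_-=D_+\cdot D_--D_-^2,\]
so $D_-^2\geq0$. By the Hodge index theorem $D_-$ is numerically a positive multiple of $\alpha$. Then $M$ is numerically a nonnegative rational multiple of $D_-$, and again a multiple of $K_\F$ is effective. This proves the claim.

Now let $D\in|mK_\F|$ with $m\geq1$. The divisor $D-m(P-Z)$ is that of a rational function whose poles are contained in $P$. This function is constant, so $D=m(P-Z)$. It follows that $Z=0$ and that $K_\F$ has Kodaira dimension zero. By theorem~\ref{thm:mm}, $M\equiv0$, and therefore $P=N$. So $P$ has negative definite support, and lemma~\ref{lem:contract} gives a model on which $X$ is holomorphic.

Blowing up a reduced foliation creates only invariant curves. Thus every noninvariant curve appears on every reduced model. On $S$ we have $Z=0$, so $e\geq1$. Seidenberg's reduction of the holomorphic model blows up only zeros of $X$, and so keeps $X$ holomorphic. Hence $e\leq1$.
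\end{proof}

\begin{lemma}\label{lem:genus}
Let $X$ be a vector field on a projective surface, without rational first integral. Suppose that it projects to a nonzero vector field on the base of a fibration whose fibers contain its poles. Then the general fiber is rational or elliptic.
\end{lemma}

\begin{proof}
The flow of $X$ identifies nearby general fibers, so the fibration is isotrivial. If their genus were at least two, it would become birationally a product after a finite base change. There $X$ would have no component along the fiber, which carries no nonzero holomorphic vector field. The projection onto the fiber would give a first integral on the cover, and hence one on the surface.
\end{proof}

\section{Passing to the quotient}\label{sec:quot}

We return to the notation of the Main Theorem and of section~\ref{sec:dich}.

\subsection{Symmetric functions}
Let $\G_0\subset\G$ be the stabilizer of $\Kb$. Let $\widehat K\subset\Kb$ be the compositum of the finitely many fields $\gamma K$, $\gamma\in\G_0$. The group $\G_0$ acts on $\widehat K$ through a finite group. Its fixed field $K_0$ is a surface field.

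An element of $\G$ that maps $K_0$ into $\Kb$ preserves $\Kb$, the algebraic closure of $K_0$. It thus belongs to $\G_0$ and fixes $K_0$. So propositions~\ref{prop:aux}, \ref{prop:key} and~\ref{prop:fib} apply in turn to $K_0$, which satisfies (I) or (II).

The field $K_0$ need not be contained in $K$. Let $K_1$ be the compositum of its finitely many conjugates under $\operatorname{Gal}(\Kb/K)$, and put
\[K'=K_1\cap K.\]
The group $\operatorname{Gal}(\Kb/K)$ commutes with $d/dt$. It acts on $K_1$ through a finite group whose fixed field is $K'$. Thus $K_1$ and $K'$ are surface fields, and $K_1/K'$ is Galois. The inclusion $K'\subset K$ defines the map $\varpi$. It remains to identify the vector field $X'$ and the degree $d=[K:K']$.

\subsection{The vector field on the quotient}
In case (I), let $\BB$ be the algebraic closure of $\C(B)$ in $\Kb$. In case (II), let $\BB=\C$.

\begin{lemma}\label{lem:stable}
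The field $\BB$ is stable under $\operatorname{Gal}(\Kb/K)$.
\end{lemma}

\begin{proof}
Otherwise we are in case (I), and $\C(B)$ and one of its conjugates are algebraically independent. They generate a surface field. Its solution is a Zariski-dense pair $(f,g)$ in $B\times B$, where $f$ and $g$ are solutions of the same vector field on $B$. By (L), this pair cannot be continued to a point of $\Delta\setminus U$.

In the finite case this contradicts lemma~\ref{lem:curve}(a). In the infinite case, lemma~\ref{lem:curve}(c) applies to $f$ or to $g$. By lemma~\ref{lem:curve}(b), $f$ and $g$ then project to nonconstant solutions of a holomorphic vector field on a compact curve. Two such solutions differ by an automorphism of that curve, contradicting the Zariski density of $(f,g)$.
\end{proof}

Call a divisorial valuation of a surface field $F$ \emph{relevant} if it is noninvariant and trivial on $F\cap\BB$. Relevance is preserved by restriction and by extension between surface fields. By proposition~\ref{prop:fib}, $e=1$ for every relevant valuation of $K_0$. By lemma~\ref{lem:stable}, the same holds for the conjugates of $K_0$.

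\begin{lemma}\label{lem:compositum}
Every relevant valuation of $K'$ has $e=1$.
\end{lemma}

\begin{proof}
By~\eqref{eq:e}, it is enough to prove this for $K_1$. Represent a relevant valuation of $K_1$ by a curve $C$. Choose models $(S_i,X_i)$ of the conjugates of $K_0$ on which its restrictions are curves, and let $p_i$ be the rational maps to the $S_i$. By~\eqref{eq:e}, $e=e(C)\geq1$.

Near a general point of $C$, take coordinates in which the time along the plaques is $c+x^e$. Each $X_i$ is holomorphic near $p_i(0,y)$, so
\[p_i(x,y)=\exp(x^eX_i)\bigl(p_i(0,y)\bigr).\]
All the $p_i$ are thus invariant under multiplication of $x$ by the $e$-th roots of unity. Together they are generically injective, because the conjugates of $K_0$ generate $K_1$. Hence $e=1$.
\end{proof}

In case (II), the lemma shows that an adapted model of $K'$ has no noninvariant poles. So propositions~\ref{prop:key} and~\ref{prop:fib} apply to $K'$ itself. Together with lemma~\ref{lem:genus}, they give one of the alternatives of the Main Theorem.

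In case (I), consider the field $K'\cap\BB$. It contains the symmetric functions of the conjugates over $K$ of any element of $\C(B)$, so it has transcendence degree one. It is stable under $d/dt$ and algebraically closed in $K'$. It thus defines a fibration $S'\to B'$ on a model of $K'$, and $X'$ projects to a nonzero vector field on $B'$.

By lemma~\ref{lem:compositum}, $X'$ has no poles along noninvariant curves that dominate $B'$. Let $C$ be an invariant curve that dominates $B'$, and let $u\in\C(B')$ be nonconstant. Near a general point of $C$, write $X'=gv$ with $v$ a generator of the foliation. Both $v(u)$ and $X'u\in\C(B')^*$ are units there, so $g$ is a unit. Thus the poles of $X'$ lie in fibers, and lemma~\ref{lem:genus} gives the second alternative.

\subsection{The degree}
Let $W'$ be the Riemann surface of $\varpi\circ\phi$ over $V$. Since $K$ has degree $d$ over $K'$, the natural map $W\to W'$ is a proper branched covering of some degree $d'\leq d$. So $\phi$ has $d'$ times as many determinations as $\varpi\circ\phi$. We must show that $d'\geq d$.

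Restricting the covering to $R$ gives $d'\geq[\M(U)K:\M(U)K']$. The latter is the number of embeddings of $K$ induced by the subgroup of $\G$ that fixes $K'$. This subgroup is contained in $\G_0$, and its image in $\operatorname{Gal}(\widehat K/K_0)$ is $\operatorname{Gal}(\widehat K/K_0K')$. As $K_0K'\subset K_1$, we get
\[d'\geq[K_0K:K_0K']\geq[K_1K:K_1]=[K:K']=d.\]
The equality $[K_1K:K_1]=[K:K']$ holds because $K_1/K'$ is Galois and $K_1\cap K=K'$. This proves the Main Theorem for projective surfaces.

\section{The nonalgebraic case}\label{sec:nonalg}

Here we can take $d=1$. If $S$ has algebraic dimension one, its algebraic reduction is an elliptic fibration $S\to B$ whose fibers contain all the curves of $S$~\cite[ch.~VI]{bhpv}. Every meromorphic function on $S$ comes from $B$, so $X$ projects to a vector field on $B$. This vector field is nonzero because $X$ has no first integral, and the second alternative holds.

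In algebraic dimension zero, the first alternative holds on the minimal model:

\begin{proposition}
On a minimal compact complex surface without nonconstant meromorphic functions, every meromorphic vector field is holomorphic.
\end{proposition}

\begin{proof}
Suppose that $X$ has poles. Since $S$ is not projective, the intersection form on its curves is negative semidefinite. By lemma~\ref{lem:contract} and minimality, it is not definite on any connected component of the curve of poles. So this curve supports a nonzero effective divisor $A$ with $A^2=0$.

The surface $S$ is a torus, a K3 surface or a surface of class VII. A torus without nonconstant meromorphic functions has no curves. On a K3 surface, Riemann--Roch would give $h^0(A)\geq2$. So $S$ is of class VII.

If $b_2(S)=0$, then $S$ is a Hopf surface, since it contains a curve~\cite{kodaira}. It is finitely covered by a primary one, defined by a contraction $(x,y)\mapsto(\beta_1x+\lambda y^n,\beta_2y)$ with $\lambda(\beta_1-\beta_2^n)=0$. The latter has two generically independent holomorphic vector fields. These are $x\partial_x$ and $y\partial_y$ if $\lambda=0$, and $nx\partial_x+y\partial_y$ and $y^n\partial_x$ otherwise. The lift of $X$ is a combination of them with meromorphic, hence constant, coefficients. So $X$ has no poles.

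If $b_2(S)>0$, we use Enoki's theorem~\cite{enoki}. It says that $A$ is a multiple of a reduced cycle of rational curves $D$, and it describes $S$ explicitly. On an infinite cyclic covering of $S$, the preimage of $D$ is an infinite chain. This chain is the divisor of a holomorphic function $w$, which a generating deck transformation multiplies by a constant $\beta$ with $0<|\beta|<1$.

Thus $\mathcal{N}=\mathcal{O}(D)|_D$ is flat, with monodromy $\beta^{\pm1}$ around the cycle, and $\mathcal{N}^m$ has no nonzero sections for $m\geq1$. The form $dw/w$ gives an exact sequence
\[0\to\mathcal{T}\to T_S(-\log D)|_D\to\mathcal{O}_D\to0.\]
The line bundle $\mathcal{T}$ is trivial. Indeed, the vector fields $z\partial_z$ on the components, with the nodes at $0$ and $\infty$ and oriented coherently around the cycle, glue to a nowhere vanishing section. So $T_S(-\log D)|_D\otimes\mathcal{N}^m$ has no nonzero sections for $m\geq1$.

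No other curve meets $D$, since $D^2=0$ and the intersection form is semidefinite. Let $m$ be the least integer such that $X$ is a section of $T_S(-\log D)\otimes\mathcal{O}(mD)$ near $D$. Then $m\geq1$ and the restriction of this section to $D$ is nonzero, a contradiction.
\end{proof}

The Main Theorem is now proved in all cases.

\section{Final comments and examples}

\begin{proof}[Proof of corollaries~\ref{cor:global} and~\ref{cor:sing}]
Suppose first that the fibered alternative of the Main Theorem holds over a domain $V$. Let $W'$ and $W_B$ be the Riemann surfaces over $V\cap\C$ of $\varpi\circ\phi$ and of $f=\pi\circ\varpi\circ\phi$. Let $\Sigma_B\subset B$ be the finite set of points whose fibers contain a curve of poles of $X'$. Since the fibers are compact, $\varpi\circ\phi$ can be continued along every path in $W_B\setminus f^{-1}(\Sigma_B)$. So $W'\to W_B$ is a covering above this connected set. Hence $f$ has at most $k/d$ determinations.

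Corollary~\ref{cor:global} follows by taking $V=\PP^1$ and applying lemma~\ref{lem:curve}(b).

For corollary~\ref{cor:sing}, we may assume that $\phi$ is not algebroid over $V$. By lemma~\ref{lem:curve}(a) it lies on no compact curve, so it is Zariski-dense. If $X'$ were holomorphic, $\varpi\circ\phi$ would be entire and $\phi$ would be algebroid. So we are in the fibered case. By lemma~\ref{lem:curve}(a), $W_B\to V$ is proper. Thus $\Sigma=t(f^{-1}(\Sigma_B))$ is closed and discrete in $V$, and $\phi$ is algebroid over $V\setminus\Sigma$.

Finally, suppose that a solution on a disk cannot be continued across any point of an arc of the boundary. It then has one determination over a small disk $V$ centered on that arc, and none over an open subset of $V$. This contradicts what we have just proved.
\end{proof}

The next two examples show that the degree of $\varpi$ and the generality of the base $B$ are both needed.

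\begin{example}\label{ex:cover}
Let $A$ be a simple Abelian surface and let $k$ be a prime. Let $S\to A$ be a cyclic cover of degree $k$, branched along a smooth ample curve. Let $X$ be the pull-back of a nonzero holomorphic vector field on $A$. Its nonconstant solutions are Zariski-dense, and the number of their determinations over $\C$ divides $k$. The surface $S$ is of general type. So none of its models has a nonzero holomorphic vector field or a rational or elliptic fibration. In the Main Theorem we must therefore have $d>1$, and so $d=k$.
\end{example}

\begin{example}
Let $Y$ be a nonzero meromorphic vector field on a curve $B$ of genus at least two. Let $f$ be a solution of $Y$ such that $f(0)$ is neither a zero nor a pole of $Y$, and let $u$ be a meromorphic function on $B$ with a pole at $f(0)$. On $B\times\PP^1$, the vector field $Y+(Yu)\,y\,\partial/\partial y$ has the Zariski-dense solution $(f,e^{u\circ f})$. Over a small disk around $0$, it is single-valued and has an essential singularity. So the assertion on the base in corollary~\ref{cor:global} does not extend to arbitrary domains $V$.
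\end{example}

Corollary~\ref{cor:sing} fails in dimension three, where Halphen's equations have single-valued solutions with a circle as natural boundary~\cite{guillot-sl2}. In dimension two, our results say nothing about singularities near which infinitely many determinations are permuted. In particular, we do not know whether $t(W)$ is dense in $V$ for every solution and every domain $V$.

\begin{thebibliography}{99}

\bibitem{bhpv} W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem{bm} F.~Bogomolov and M.~McQuillan, Rational curves on foliated varieties, in \emph{Foliation theory in algebraic geometry}, Springer, 2016, 21--51.

\bibitem{bost} J.-B.~Bost, Algebraic leaves of algebraic foliations over number fields, \emph{Publ. Math. IH\'ES} \textbf{93} (2001), 161--221.

\bibitem{bru-complete} M.~Brunella, Complete polynomial vector fields on the complex plane, \emph{Topology} \textbf{43} (2004), 433--445.

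\bibitem{bru-book} M.~Brunella, \emph{Birational geometry of foliations}, IMPA Monographs 1, Springer, 2015.

\bibitem{bw} D.~Burns and J.~Wahl, Local contributions to global deformations of surfaces, \emph{Invent. Math.} \textbf{26} (1974), 67--88.

\bibitem{bg} A.~Bustinduy and L.~Giraldo, Completeness is determined by any non-algebraic trajectory, \emph{Adv. Math.} \textbf{231} (2012), 664--679.

\bibitem{camacho} C.~Camacho, Quadratic forms and holomorphic foliations on singular surfaces, \emph{Math. Ann.} \textbf{282} (1988), 177--184.

\bibitem{cs} C.~Camacho and P.~Sad, Invariant varieties through singularities of holomorphic vector fields, \emph{Ann. of Math.} \textbf{115} (1982), 579--595.

\bibitem{enoki} I.~Enoki, Surfaces of class $\mathrm{VII}_0$ with curves, \emph{T\^ohoku Math. J.} \textbf{33} (1981), 453--492.

\bibitem{eremenko} A.~Eremenko, Meromorphic solutions of algebraic differential equations, \emph{Russian Math. Surveys} \textbf{37}:4 (1982), 61--95.

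\bibitem{guillot-sl2} A.~Guillot, Sur les \'equations d'Halphen et les actions de $\mathrm{SL}_2(\C)$, \emph{Publ. Math. IH\'ES} \textbf{105} (2007), 221--294.

\bibitem{guillot} A.~Guillot, Meromorphic vector fields with single-valued solutions on complex surfaces, \emph{Adv. Math.} \textbf{354} (2019), 106742.

\bibitem{gr} A.~Guillot and J.~Rebelo, Semicomplete meromorphic vector fields on complex surfaces, \emph{J. Reine Angew. Math.} \textbf{667} (2012), 27--65.

\bibitem{halburd} R.~Halburd, Global branching of solutions to ODEs and integrability, arXiv:2502.15103.

\bibitem{kodaira} K.~Kodaira, On the structure of compact complex analytic surfaces, II, \emph{Amer. J. Math.} \textbf{88} (1966), 682--721.

\bibitem{mal13} J.~Malmquist, Sur les fonctions \`a un nombre fini de branches d\'efinies par les \'equations diff\'erentielles du premier ordre, \emph{Acta Math.} \textbf{36} (1913), 297--343.

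\bibitem{mal41} J.~Malmquist, Sur les fonctions \`a un nombre fini de branches satisfaisant \`a une \'equation diff\'erentielle du premier ordre, \emph{Acta Math.} \textbf{74} (1941), 175--196.

\bibitem{mcq-dio} M.~McQuillan, Diophantine approximations and foliations, \emph{Publ. Math. IH\'ES} \textbf{87} (1998), 121--174.

\bibitem{mcq-can} M.~McQuillan, Canonical models of foliations, \emph{Pure Appl. Math. Q.} \textbf{4} (2008), 877--1012.

\bibitem{valiron} G.~Valiron, Sur la d\'eriv\'ee des fonctions alg\'ebro\"ides, \emph{Bull. Soc. Math. France} \textbf{59} (1931), 17--39.

\bibitem{zmy} D.~Zhong, F.~Meng and W.~Yuan, Meromorphic solutions of first-order differential equations with rational exponential coefficients, arXiv:2609.10219.

\end{thebibliography}

\end{document}
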